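\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fG}{\mathfrak G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\rep}{\mathtt{rep}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}

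\begin{document}

\title[A component formula in type D]{A component formula for\\ type D quiver polynomials and K-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a combinatorial formula for the multidegree and $K$-polynomial of every type $D$ quiver locus, in every orientation. It is an alternating sum of products of double Grothendieck polynomials, with one factor per arrow and coefficients $\pm1$, and it contains the type $A$ component formula of Kinser, Knutson and Rajchgot. When the two short arms are oriented alike, it comes from a reduced Gr\"obner degeneration. We also show that type $E$ admits no formula of the same shape.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
A quiver locus is the closure of an isomorphism class in a space of quiver representations. Its multidegree and $K$-polynomial are its classes in equivariant cohomology and $K$-theory, and they give universal formulas for degeneracy loci of maps between vector bundles.

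In type $A$ these classes are computed by the \emph{component formula}, a sum over lacing diagrams of products of Schubert or Grothendieck polynomials. For equioriented quivers it is due to Knutson, Miller and Shimozono \cite{KMS} in cohomology and to Buch \cite{Buc05} in $K$-theory. Buch and Rim\'anyi \cite{BR} extended the cohomological version to all orientations, and their $K$-theoretic conjecture is the main theorem of Kinser, Knutson and Rajchgot \cite{KKR}. The formula reflects a degeneration in which the general linear group at a vertex breaks into two opposite Borel subgroups, one for each incident arrow. At a vertex with three arrows this leaves one arrow without a Borel subgroup. The present article extends the formula past such a vertex.

\subsection{Summary of results and methods}
For a type $D$ quiver locus $\Omega$, over an algebraically closed field of any characteristic, we prove the \emph{component formula}
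\[
K\cQ_\Omega=\sum_{\bw\in KW(\Omega)}(-1)^{|\bw|-\codim\Omega}\,\fG_\bw .
\]
Here $K\cQ_\Omega$ is the $K$-polynomial, $\fG_\bw$ is a product of as many double Grothendieck polynomials as the quiver has arrows, and $KW(\Omega)$ is a set of lacing diagrams defined by an explicit rule (\S\ref{sec:laces}).

We first treat \emph{aligned} quivers, in which both short arms point toward the branch vertex or both point away from it (Theorem \ref{thm:main}). The long arm is oriented arbitrarily. We merge the two short arms into one arrow and add an auxiliary matrix between their endpoints. Accordingly, a lace may make a U-turn, and a lace which crosses itself is cut in two. The proof removes one arrow at a time using Demazure operators.

The \emph{degeneration theorem} (Theorem \ref{thm:degen}) explains the aligned formula geometrically. After a change of coordinates, the product of $\Omega$ with the space of auxiliary matrices degenerates to a reduced union of products of matrix Schubert varieties, indexed by the shortest diagrams in $KW(\Omega)$. The formula for the remaining orientations follows by a substitution (Theorem \ref{thm:mixed}). Its coefficients are still $\pm1$, but its terms may cancel after expansion (Remark \ref{rem:cancel}).

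Finally we ask whether there is a component formula for all Dynkin quivers. The \emph{obstruction theorem} (Theorem \ref{thm:E}) gives two negative answers. In our formulas some vertex has its variables alone on one side of a single factor, and the coefficients are bounded. A formula with these two features exists exactly in types $A$ and $D$. In type $E$ there is also no formula, with any coefficients, whose products are linearly independent and use each vertex at most twice. Formulas of other shapes are not excluded.

\subsection{Relation to existing literature}
Setting the dimension at one short arm to zero recovers the component formula of \cite{KKR}. Later work in type $A$ includes combinatorial proofs of that formula \cite{LR} and formulas for Chern--Schwartz--MacPherson classes \cite{Elk}. Extending lacing diagrams to other quivers is suggested in \cite{Kin}. Type $D$ classes can be computed by divided differences \cite{KS}, by straightening stable Grothendieck polynomials \cite{Buc08}, or by iterated residues \cite{All}. These computations involve cancellation.

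Kinser and Rajchgot \cite{KR} related type $D$ quiver loci to $GL_p\times GL_q$-orbit closures in flag varieties, which are indexed by clans \cite{MO,Yam}. The states of \S\ref{sec:laces} are clans with additional labels, and Lemma \ref{lem:weak} extends the known weak order on clans. The closest earlier result is due to Chen, Fan, Xiong and Yao \cite{CFXY1}; see also \cite{CFXY2}. Refining a theorem of Brion \cite{Bri01}, they expand the equivariant cohomology class of a $GL_p\times GL_q$-orbit closure in double Schubert polynomials, and find that the coefficients are again double Schubert polynomials. This is the lowest degree part of Proposition \ref{prop:step} when $k=1$ and the matrix $V_1$ is invertible. Their method, divided differences followed by localization at the identity, is the one we iterate in $K$-theory.

The one-parameter subgroup in \S\ref{sec:degen} is adapted from \cite{KMS,KKR}. The principle that a multiplicity-free class should force a reduced degeneration is Brion's \cite{Bri03}.

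\section{Background and preliminary results}

\subsection{Type $D$ quiver loci}\label{sec:loci}
Fix an algebraically closed field $K$. As in \cite{KKR}, matrices act on row vectors. For a quiver $Q$ with dimension vector $\bd=(d_z)$, a point $V$ of the representation space $\rep$ assigns a $d_{t\alpha}\times d_{h\alpha}$ matrix $V_\alpha$ to each arrow $\alpha\colon t\alpha\to h\alpha$. The group $GL(\bd)=\prod_z GL_{d_z}$ acts by $V\cdot g=(g_{t\alpha}^{-1}V_\alpha g_{h\alpha})$. We write $\Omega$ for an orbit closure and $\Omega^\circ$ for its dense orbit.

A quiver of type $D_{m+2}$ has vertices $+,-,1,\dots,m$, where $+$ and $-$ are adjacent to $1$, and $k$ is adjacent to $k+1$. We allow $D_3=A_3$. Type $D$ quiver loci are normal in every characteristic (\cite{BZ}, \cite[Cor.~1.4]{KR}). By Gabriel's theorem the indecomposable representations are:
\begin{itemize}
\item $[i,j]$ for $1\le i\le j\le m$, of dimension one at $i,\dots,j$ and zero elsewhere;
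\item $[\pm,j]$ for $0\le j\le m$, of dimension one at $\pm,1,\dots,j$ and zero elsewhere;
\item $\langle i,j\rangle$ for $0\le i<j\le m$, with the dimension vector of $[+,i]\oplus[-,j]$.
\end{itemize}
We also put $\langle j,j\rangle=[+,j]\oplus[-,j]$ and $[j+1,j]=0$.

Until \S\ref{sec:mixed}, the quiver $Q$ is aligned. Put $d_0=d_++d_-$, and join the matrices on the short arms into one matrix $V_1$ between $K^{d_0}=K^{d_+}\oplus K^{d_-}$ and $K^{d_1}$. This identifies $\rep$ with the representation space of a type $A$ quiver with vertices $0,\dots,m$, drawn from left to right. \emph{Arrow $k$} joins $k-1$ and $k$, and carries the matrix $V_k$. A representation of $Q$ is thus a representation of this type $A$ quiver together with a decomposition $A\oplus B$ of the space at $0$.

\subsection{$K$-polynomials}
Attach alphabets $\ba,\bb,\bx^1,\dots,\bx^m$ of sizes $d_+,d_-,d_1,\dots,d_m$ to the vertices, and put $\bx^0=(\ba,\bb)$. A tilde reverses an alphabet. The diagonal torus grades the coordinate ring of $\rep$: written multiplicatively, the degree of a matrix entry is its row variable divided by its column variable. The $K$-polynomial $\cK(Y)$ of a torus-stable subscheme $Y$ is the alternating sum of the degrees of the generators in a finite graded free resolution of $K[Y]$. Replacing each variable $x$ by $1-x$ and taking lowest degree terms gives the multidegree \cite[Ch.~8]{MS}. For a quiver locus these are written $K\cQ_\Omega$ and $\cQ_\Omega$.

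Let a connected linear algebraic group $H$ act linearly on $X$. A morphism $\sigma\colon X'\to X$ from a vector space is \emph{transverse} if the map $X'\times H\to X$, $(x,h)\mapsto\sigma(x)\cdot h$, is smooth. It suffices that its differential be surjective along $X'\times\{1\}$.

\begin{lemma}\label{lem:slice}
Let $\sigma$ be transverse, and equivariant for a torus $T'$ which acts linearly on $X'$ and maps to a torus $T\subseteq H$. Let $Y$ be the closure of an $H$-orbit $Y^\circ$. Then $\sigma^{-1}(Y)$ is reduced and is the closure of $\sigma^{-1}(Y^\circ)$. If nonempty, it has the same codimension as $Y$. Its $K$-polynomial is the restriction of $\cK(Y)$ from $T$ to $T'$.
\end{lemma}
\begin{proof}
The preimage of $Y$ under the smooth map is $\sigma^{-1}(Y)\times H$, which gives all but the last assertion. A $T$-graded free resolution of $K[Y]$ pulls back to a resolution of $K[\sigma^{-1}(Y)\times H]$. This module is flat over $H$, so the complex remains a resolution on $X'\times\{1\}$.
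\end{proof}

\subsection{Matrix Schubert varieties and Grothendieck polynomials}\label{sec:groth}
Let $B_+$ and $B_-$ denote groups of invertible upper and lower triangular matrices. A \emph{reduced word} for a permutation matrix $w$ is a shortest sequence $(i_1,\dots,i_l)$ such that exchanging columns $i_1,i_1+1$ of the identity, then columns $i_2,i_2+1$, and so on, produces $w$. Put $\ell(w)=l$.

Let $w$ be an $e\times f$ partial permutation matrix and $N\ge e+f$. The \emph{completion} of $w$ is the shortest $N\times N$ permutation matrix with $w$ as its northwest corner. It fixes all indices above $e+f$, and its length is denoted $\ell(w)$. A permutation is such a completion exactly when none of its reduced words begins with a letter greater than $e$ or ends with a letter greater than $f$.

The matrix Schubert variety $\overline{B_-wB_+}$ has codimension $\ell(w)$. With row alphabet $\by$ and column alphabet $\bx$, its $K$-polynomial is the double Grothendieck polynomial $\fG_w(\by;\bx)$, and its multidegree is the double Schubert polynomial $\fS_w(\by;\bx)$ \cite{KM}. Completing $w$ changes neither. Containment of these varieties is opposite to Bruhat order on completions \cite[Ch.~15]{MS}.

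Let $\tau_i$ exchange $x_i$ and $x_{i+1}$, and put $\pi_iF=(x_iF-x_{i+1}\tau_iF)/(x_i-x_{i+1})$. We use the following standard facts for $w\in S_N$ (see \cite{FL,KM}).
\begin{enumerate}[(G1)]
\item $\pi_i\fG_w=\fG_{w'}$, where $w'$ is the shorter of $w$ and the matrix obtained from $w$ by exchanging columns $i,i+1$.
\item $\fG_w(\by;\by)$ is $1$ if $w$ is the identity, and $0$ otherwise.
\item The $\fG_w$ form a $\mathbb Z[\by^{\pm1}]$-basis of the span of the monomials $\prod_jx_j^{-n_j}$ with $0\le n_j\le N-j$.
\end{enumerate}

\begin{lemma}\label{lem:interp}
Let $F=\sum_{v\in S_N}c_v\fG_v(\by;\bx)$, where the $c_v$ do not involve $\bx$. If $(i_1,\dots,i_l)$ is a reduced word for $w$, then
\[
(\pi_{i_1}-1)\cdots(\pi_{i_l}-1)F\,\big|_{\bx=\by}=c_w,
\qquad
\pi_{i_1}\cdots\pi_{i_l}F\,\big|_{\bx=\by}=\sum_{v\le w}c_v .
\]
\end{lemma}
\begin{proof}
We induct on $l$, the case $l=0$ being (G2). Use the notation of (G1) with $i=i_l$. The coefficient of $\fG_{w'}$ in $(\pi_i-1)F$ is $c_w$, which gives the first formula. The second holds because $v\le w$ if and only if $v'\le w'$.
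\end{proof}

\subsection{Lacing diagrams}\label{sec:laces}
Put $\rep^+=\Mat(d_-,d_+)\times\rep$, where the first factor has row alphabet $\bb$ and column alphabet $\ba$. A \emph{lacing diagram} is a point $\bw=(w_0,w_1,\dots,w_m)$ of $\rep^+$ consisting of partial permutation matrices. We draw columns of $d_0,\dots,d_m$ dots, numbered from the top. For $k\ge1$, each $1$ of $w_k$ is an edge between columns $k-1$ and $k$. A $1$ in position $(q,p)$ of $w_0$ is an arc, to the left of column $0$, joining dots $p$ and $d_++q$.

To a partial permutation $w$ in the $k$th factor we attach a matrix $\bar w$, a variety $X^k_w$, and the $K$-polynomial $\fG^k_w$ of that variety:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
 & \bar w & X^k_w & \fG^k_w\\ \hline
k=0 & w\text{ with rows reversed} & \overline{B_+wB_+} & \fG_{\bar w}(\tilde\bb;\ba)\\
\text{arrow $k$ points right} & w & \overline{B_-wB_+} & \fG_{\bar w}(\bx^{k-1};\bx^k)\\
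\text{arrow $k$ points left} & w\text{ rotated by }180^\circ & \overline{B_+wB_-} & \fG_{\bar w}(\tilde\bx^{k};\tilde\bx^{k-1})
\end{array}
\]
Put $\cO_\bw=\prod_kX^k_{w_k}\subseteq\rep^+$. It has codimension $|\bw|=\sum_k\ell(\bar w_k)$ and $K$-polynomial $\fG_\bw=\prod_k\fG^k_{w_k}$. Its multidegree $\fS_\bw$ is the same product of Schubert polynomials.

\begin{lemma}\label{lem:indep}
The $\fS_\bw$ are linearly independent, and hence so are the $\fG_\bw$.
\end{lemma}
\begin{proof}
Only the last factor involves $\bx^m$. Its top degree part in $\bx^m$ is, up to sign, a single Schubert polynomial which determines $w_m$. So the possible last factors are independent over the ring of the other variables. Repeat for $k=m-1,\dots,1$, and then for $k=0$ with the alphabet $\ba$.
\end{proof}

For $k\ge1$, extend $w_k$ to a permutation of size $d_{k-1}+d_k+1$ by completing $\bar w_k$ and undoing the rotation, if any. This adds \emph{virtual dots} at both ends of arrow $k$. They lie below the real dots if the arrow points right, and above them if it points left. Draw this permutation with $\ell(\bar w_k)$ crossings, which occur one at a time from left to right, each between adjacent positions. Theorem \ref{thm:main} and Lemma \ref{lem:indep} will show that the choice of drawing is immaterial.

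We read a diagram from left to right, keeping track of the following data.

\begin{definition}
A \emph{state} $\gamma$ at level $k$ is a column of labeled dots together with a \emph{record}, which is an isomorphism class of representations of $Q$ vanishing at all vertices $j\ge k$ of the long arm. Some dots are matched in pairs, and each of these is labeled by its partner. Every other dot is labeled by a sign $\pm$, or by a symbol $\beta_t$ or $\delta_t$ with $1\le t\le k$.
\end{definition}

The label $\beta_t$ marks a lace which began in column $t$. The label $\delta_t$ marks a lace with a U-turn whose other end stopped in column $t-1$.

We order the dots and symbols together. The dots increase from top to bottom. If arrow $t$ points right, then $\beta_t$ is smaller than every dot and $\delta_t$ is larger. If it points left, the reverse holds. Of two symbols on the same side of the dots, the one occurring later in the list
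\[
\delta_m,\dots,\delta_1,\beta_1,\dots,\beta_m
\]
is farther from the dots. Let $\gamma(p)$ be the label of the dot $p$, except that $\gamma(p)=p$ if the label is a sign. We say $\gamma$ has a \emph{tie} at $i$ if the dots $i,i+1$ have the same label. Otherwise it has an \emph{ascent} at $i$ if $\gamma(i)<\gamma(i+1)$, and a \emph{descent} if $\gamma(i)>\gamma(i+1)$. In particular, adjacent opposite signs always form an ascent.

\begin{definition}\label{def:reading}
The \emph{initial state} of $w_0$ is column $0$, matched by the arcs, with zero record. An unmatched dot $p$ has sign $+$ if $p\le d_+$, and sign $-$ otherwise. A \emph{reading} of $\bw$ starts from this state and performs the following steps for $k=1,\dots,m$ without failing.
\begin{enumerate}[(R1)]
\item Add the virtual dots at the left end of arrow $k$, with label $\beta_k$.
\item Take the crossings over arrow $k$ in order. At a crossing between positions $i,i+1$:
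\begin{itemize}
\item if there is a tie, fail;
\item if there is an ascent, do nothing, and call the crossing \emph{idle};
\item if the two dots are matched to each other, \emph{cut} them, giving them opposite signs in either order;
\item at any other descent, exchange the two dots, which keep their labels or partners.
\end{itemize}
\item Consider the virtual positions at the right end of arrow $k$. Fail if two adjacent ones form an ascent. Otherwise delete their dots. A remaining dot whose partner is deleted gets the label $\delta_k$. A deleted dot labeled $\beta_t$, $\pm$ or $\delta_t$ adds the summand $[t,k-1]$, $[\pm,k-1]$ or $\langle t-1,k-1\rangle$ to the record, respectively. A deleted matched pair adds $\langle k-1,k-1\rangle$.
\end{enumerate}
It ends by performing (R3) with $k=m+1$, treating every position as virtual. The final record is the \emph{outcome}. Let $KW(\Omega)$ be the set of diagrams having a reading with outcome in $\Omega^\circ$, and $W(\Omega)$ the set of those having such a reading with no idle crossing.
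\end{definition}

\begin{example}\label{ex:run}
Take $D_4$ with all arrows pointing to $1$ and $(d_+,d_-,d_1,d_2)=(1,1,2,1)$. A representation is a triple of vectors $v_+,v_-,v_2\in K^2$. Let $\Omega$ be the locus $\det(v_-,v_2)=0$, whose general point is $[+,1]\oplus[-,2]$. The diagram of length zero is $([1],\one_2,[0\ 1])$. Consider three changes to it: erase the arc, cross the two edges over arrow $1$, and replace $[0\ 1]$ by $[1\ 0]$. If we make any nonempty set of these changes, the leftmost one can produce the signs $+,-$, and the later crossings are then idle. This gives seven elements of $KW(\Omega)$, three of which lie in $W(\Omega)$.
\end{example}

\begin{lemma}\label{lem:unique}
A lacing diagram has at most one reading with a given outcome.
\end{lemma}
\begin{proof}
A crossing between two signed dots is idle in any reading. The effect of any other crossing does not depend on which signs are present. So two readings of $\bw$ differ only in the signs chosen at the cuts, and each signed dot keeps its sign until it is deleted.

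The dots deleted in one step (R3) have no ascent. Let $p<q$ be signed dots among them with no signed dot in between. If $q>p+1$, then $p=\gamma(p)\ge\gamma(p+1)\ge\dots\ge\gamma(q)=q$, which is absurd. So $q=p+1$, and the two signs agree. Hence all signed dots deleted in this step have the same sign. It is the sign of the multiplicity of $[+,k-1]$ minus that of $[-,k-1]$ in the outcome. The outcome therefore determines every choice.
\end{proof}

\section{Aligned component formula}

\subsection{Flagged loci}
For $k\ge1$, let $R_k(n)$ be the representation space of the subquiver on $+,-,1,\dots,k$, with dimension $n$ at $k$ and dimensions $\bd$ elsewhere. Let $G_k(n)$ be its base change group with $GL_n$ replaced by $B_+$. The group $B_+$ is the stabilizer of the flag $F_p=\operatorname{span}(e_p,\dots,e_n)$. So the $G_k(n)$-orbits are the isomorphism classes of \emph{flagged representations}, meaning representations with a complete flag at $k$. Put $R_k=R_k(d_k)$.

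We attach a flagged representation $M_\gamma$ to each state $\gamma$ at level $k$, with one basis vector $e_p$ at $k$ for each dot $p$. Call an indecomposable representation of the type $A$ quiver a \emph{strand}. For a dot $p$, let $S_p$ be the strand on $0,\dots,k$ ending in $e_p$. For $p=\delta_t$, let $S_p$ be a copy of the strand on $0,\dots,t-1$. In both cases $s_p$ denotes the basis vector at $0$. Then $M_\gamma$ is the direct sum of the record and the following summands:
\begin{itemize}
\item for a dot $p$ labeled $\beta_t$, the strand $[t,k]$ ending in $e_p$;
\item for a dot $p$ labeled $+$ or $-$, the strand $S_p$, with $s_p\in A$ or $s_p\in B$ respectively;
\item for a \emph{pair} $p<q$, consisting of two matched dots or of a dot and its label $\delta_t$, the sum $S_p\oplus S_q$, with $s_p\in A$ and $s_p+s_q\in B$.
\end{itemize}
The strand $S_{\delta_t}$ is a quotient of each longer $S_p$ if arrow $t$ points right, and a subrepresentation if it points left. Our order was chosen so that
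\begin{equation}\label{eq:hom}
\text{a flag-preserving map }S_p\to S_q\text{ with }s_p\mapsto s_q\text{ exists if and only if }p\le q.
\end{equation}

\begin{lemma}\label{lem:classify}
The map $\gamma\mapsto M_\gamma$ is a bijection from states at level $k\ge1$ to isomorphism classes of flagged representations. Every $G_k(n)$-orbit closure in $R_k(n)$ is normal.
\end{lemma}
\begin{proof}
Append the inclusions $F_1\leftarrow F_2\leftarrow\dots\leftarrow F_n$ at $k$ to obtain a representation of a longer type $D$ quiver. By \eqref{eq:hom}, an endomorphism of the summand of a pair preserves the three lines through $s_p$, $s_q$ and $s_p+s_q$, so it is a scalar. Thus the summands above are indecomposable. Conversely, decompose any flagged representation using the list in \S\ref{sec:loci}. No strand begins to the right of $k$, because the appended maps are injective. Exactly one strand ends at each $F_p$, because the dimensions drop by one. Such a decomposition is the same as a state, and the first claim follows from the Krull--Schmidt theorem.

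If $Y$ is an orbit closure, then $Y\times^{B_+}GL_n$ is an orbit closure in the product of $R_k(n)$ with the flag variety. The space of chains of injections maps smoothly onto the flag variety. The resulting preimage of $Y\times^{B_+}GL_n$ is open in a type $D$ quiver locus, so it is normal. Hence $Y$ is normal.
\end{proof}

Write $Y_\gamma^\circ$ for the orbit of $M_\gamma$, and call its closure $Y_\gamma$ a \emph{flagged locus}. At level $0$ we allow only initial states. We put $R_0=\Mat(d_-,d_+)$, and for the initial state $\gamma$ of $w_0$ we put $Y^\circ_\gamma=B_+w_0B_+$ and $Y_\gamma=X^0_{w_0}$.

If $\gamma$ has an ascent at $i$, define $\gamma^i$ by matching the dots $i,i+1$ if both are signed, and by exchanging them otherwise. Then $\gamma^i$ has a descent at $i$. Let $P_i\supset B_+$ be the stabilizer of the flag with $F_{i+1}$ omitted.

\begin{lemma}\label{lem:weak}
Let $\gamma$ be a state at level $k\ge1$, and let $\pi_i$ act on the alphabet at $k$.
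\begin{enumerate}[(a)]
\item If $\gamma$ has a tie or descent at $i$, then $Y_\gamma\cdot P_i=Y_\gamma$ and $\pi_i\cK(Y_\gamma)=\cK(Y_\gamma)$.
\item If $\gamma$ has an ascent at $i$, then $Y_\gamma\cdot P_i=Y_{\gamma^i}$ has dimension $\dim Y_\gamma+1$, and $\pi_i\cK(Y_\gamma)=\cK(Y_{\gamma^i})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M$ be $M_\gamma$ with $F_{i+1}$ forgotten. The orbits in $Y^\circ_\gamma\cdot P_i$ correspond to the orbits of $\Aut(M)$ on the projective line $\mathbb P(F_i/F_{i+2})$, and $Y_\gamma^\circ$ corresponds to the orbit of $[e_{i+1}]$. We show that this orbit is dense. It follows that $Y_\gamma$ is $P_i$-stable, so $\cK(Y_\gamma)$ is fixed by $\tau_i$ and by $\pi_i$.

If the dots $i,i+1$ are matched to each other, their summand splits in $M$ along $A\oplus B$. Scaling one half moves $[e_{i+1}]$ to every point except $[e_i]$ and $[e_i+e_{i+1}]$. These two points give the two states obtained by cutting.

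Otherwise $e_{i+1}$ and $e_i$ lie in different summands $L$ and $L'$. We find a map $\eta\colon L\to L'$ preserving the partial flag, with $e_{i+1}\mapsto e_i$ modulo $F_{i+2}$. Besides the maps \eqref{eq:hom}, we may now use $S_{i+1}\to S_i$. There are three cases.

\emph{One of the two labels is a $\beta_t$.} Take $t$ maximal. If arrow $t$ points right, then $\gamma(i+1)=\beta_t$, and $L=[t,k]$ embeds in the strand through $e_i$. If it points left, then $\gamma(i)=\beta_t$, and $L'=[t,k]$ is a quotient of the strand through $e_{i+1}$. These maps vanish at $0$, so they respect $A$ and $B$.

\emph{Both summands come from pairs, and $\gamma(i),\gamma(i+1)$ are both smaller than $i$ or both larger than $i+1$.} If the pairs of $L$ and $L'$ are $p<q$ and $p'<q'$, take the sum of the maps $S_p\to S_{p'}$ and $S_q\to S_{q'}$. They exist because $\gamma(i+1)\le\gamma(i)$.

\emph{In the remaining case,} $L$ is signed or comes from a pair $p<i+1$, while $L'$ is signed or comes from a pair $i<q'$. If both are signed, the signs agree. The summand of $p<i+1$ maps onto $S_{i+1}$ with either sign, by killing $s_p$ or $s_p+s_{i+1}$. The strand $S_i$ with either sign maps to the summand of $i<q'$, by sending $s_i$ to $s_i$ or $s_i+s_{q'}$. Composing such maps with $S_{i+1}\to S_i$ gives $\eta$.

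The automorphisms $1+c\eta$ move $[e_{i+1}]$ to every point except $[e_i]$. That point gives the state with the two dots exchanged. This proves (a).

(b) Apply the preceding analysis to $\gamma^i$, and let $M$ be $M_{\gamma^i}$ with $F_{i+1}$ forgotten. Distinct states have distinct orbits, so $\gamma$ corresponds to a single point of the projective line. This gives the statements about $Y_\gamma\cdot P_i$, and shows that $\Aut(M_\gamma)=\Aut(M)$. These groups are the scheme-theoretic stabilizers, and they are smooth, being unit groups of algebras. Hence the proper map
\[
\nu\colon Y_\gamma\times^{B_+}P_i\longrightarrow Y_{\gamma^i}
\]
restricts to an isomorphism of dense orbits. Its target is normal, so $\nu_*\cO=\cO$. Its source is closed in $R_k(n)\times\mathbb P^1$, so $H^1$ of its structure sheaf is a quotient of $H^1(R_k(n)\times\mathbb P^1,\cO)=0$, and the higher groups vanish. Thus $R\nu_*\cO$ has class $\cK(Y_{\gamma^i})$. Localization at the two fixed points of $\mathbb P^1$ computes the same class as $\pi_i\cK(Y_\gamma)$; this is Demazure's formula, as used in \cite{KS}.
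\end{proof}

\subsection{Removing one arrow}

\begin{proposition}\label{prop:step}
Let $1\le k\le m$ and let $Y_\gamma\subseteq R_k$ be a flagged locus. Then
\[
\cK(Y_\gamma)=\sum(-1)^{\iota}\,\fG^k_{w_k}\,\cK(Y_{\gamma'}).
\]
The sum is over all $w_k$, all $Y_{\gamma'}\subseteq R_{k-1}$, and all ways of passing from $\gamma'$ to $\gamma$ by steps \textup{(R1)--(R3)} for $w_k$. The number $\iota$ of idle crossings equals $\ell(\bar w_k)+\codim Y_{\gamma'}-\codim Y_\gamma$.
\end{proposition}
\begin{proof}
Our definitions are preserved by simultaneously reversing all arrows, turning the columns upside down, exchanging $+$ with $-$, and inverting the variables. On representations this is duality. So we may assume that arrow $k$ points right.

Put $e=d_{k-1}$ and $f=d_k$. Choose $N>e+f$, and extend $\bx^{k-1}$ and $\bx^k$ by new variables to alphabets $\by$ and $\bx$ of size $N$. We may perform (R1)--(R3) with $N$ dots. Indeed, any extra dots meet no crossing, carry the smallest available label $\beta_k$, and add nothing to the record. We now interpret each step geometrically.

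\emph{Step \textup{(R3)}.} The variety $Y_\gamma\times\Mat(e,N-f)\subseteq R_k(N)$ is irreducible and $G_k(N)$-stable. So it equals $Y_{\hat\gamma}$ for some state $\hat\gamma$, and $\cK(Y_{\hat\gamma})=\cK(Y_\gamma)$. Call a state $\epsilon$ \emph{full} if the first $N-1$ columns of $V_k$ have rank $e$ on $Y^\circ_\epsilon$. Every state met between (R1) and (R3) is full, since the crossings involve only $P_i$ with $i\le N-2$. We claim that $\hat\gamma$ is the only full state which (R3) takes to $\gamma$.

For a full state, dropping the last $N-f$ columns of $V_k$ shortens the strands through the virtual dots so that they end at $k-1$. This is exactly the deletion described in (R3). The state $\hat\gamma$ is full, and by Lemma \ref{lem:weak} it has no ascent at any $i>f$. So (R3) takes it to $\gamma$. Conversely, suppose (R3) takes a full state $\epsilon$ to $\gamma$. Fullness and $B_+$-stability show that the last column can be changed arbitrarily within $Y_\epsilon$. By Lemma \ref{lem:weak}, the last $N-f$ columns can be permuted. So all of them are unconstrained, and $Y_\epsilon=Y_{\hat\gamma}$.

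\emph{Step \textup{(R1)}.} Define $\sigma\colon R_{k-1}\to R_k(N)$ by appending $V_k=[\one_e\ 0]$ if $k\ge2$. If $k=1$, put
\begin{equation}\label{eq:nphi}
\sigma(\phi)=[n_\phi\ 0],\qquad n_\phi=\begin{bmatrix}\one_{d_+}&0\\ \phi&\one_{d_-}\end{bmatrix}.
\end{equation}
This map is transverse. The group $B_+$ supplies all tangent directions in the last $N-e$ columns. For $k\ge2$, the group $GL_e$ at $k-1$ supplies those in the first $e$ columns. For $k=1$, the matrices $n_\phi$ and $GL_{d_+}\times GL_{d_-}$ fill out the block lower triangular group $P$, and the multiplication $P\times B_+\to GL_e$ is smooth.

The map $\sigma$ sends $Y^\circ_{\gamma'}$ into the orbit of the state obtained from $\gamma'$ by (R1), and different $\gamma'$ give different states. Lemma \ref{lem:slice} therefore gives
\begin{equation}\label{eq:restrict}
\cK(Y_\epsilon)\big|_{x_1=y_1,\dots,x_e=y_e}=
\begin{cases}
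\cK(Y_{\gamma'})&\text{if (R1) takes $\gamma'$ to $\epsilon$},\\
0&\text{if there is no such $\gamma'$}.
\end{cases}
\end{equation}
In the first case $\codim Y_\epsilon=\codim Y_{\gamma'}$.

\emph{Step \textup{(R2)}.} By Lemma \ref{lem:weak}, $(\pi_i-1)\cK(Y_\epsilon)$ equals $\cK(Y_{\epsilon^i})-\cK(Y_\epsilon)$ if $\epsilon$ has an ascent at $i$, and is zero otherwise. This is the sum over all states which a crossing at $i$ can take to $\epsilon$, with a minus sign when the crossing is idle. Each crossing which is not idle raises the codimension by one.

Now $\cK(Y_\gamma)$ is a polynomial in $x_1^{-1},\dots,x_f^{-1}$, since the $x_j$ occur only as column variables. For large $N$, (G3) gives an expansion $\cK(Y_{\hat\gamma})=\sum_{w\in S_N}c_w\fG_w(\by;\bx)$. By Lemma \ref{lem:interp},
\[
c_w=(\pi_{i_1}-1)\cdots(\pi_{i_l}-1)\,\cK(Y_{\hat\gamma})\,\big|_{\bx=\by}
\]
for any reduced word of $w$. If $i_l>f$, then $c_w=0$, because $\cK(Y_{\hat\gamma})$ does not involve $x_{f+1},\dots,x_N$. If $i_1>e$, then $c_w=0$ as well, because $\pi_{i_1}$ commutes with the substitution in \eqref{eq:restrict}, whose result does not involve $\bx$. So only completions of $e\times f$ partial permutations occur. For these, the three steps identify $c_w$ with the stated sum and give the value of $\iota$.
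\end{proof}

\subsection{The formula}

\begin{theorem}[Aligned component formula]\label{thm:main}
For every quiver locus $\Omega$ of an aligned type $D$ quiver,
\[
K\cQ_\Omega=\sum_{\bw\in KW(\Omega)}(-1)^{|\bw|-\codim\Omega}\,\fG_\bw
\qquad\text{and}\qquad
\cQ_\Omega=\sum_{\bw\in W(\Omega)}\fS_\bw .
\]
Each $\bw\in KW(\Omega)$ has $|\bw|\ge\codim\Omega$, with equality exactly when $\bw\in W(\Omega)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:weak}, a flagged locus in $R_m=\rep$ is $GL(\bd)$-stable exactly when its state has no ascent. So $\Omega=Y_\gamma$, where $\gamma$ is the unique state with no ascent whose underlying representation lies in $\Omega^\circ$. Equivalently, $\gamma$ is the unique state which the last step of a reading takes to $\Omega^\circ$.

Apply Proposition \ref{prop:step} for $k=m,\dots,1$. This writes $K\cQ_\Omega$ as the sum of $(-1)^\iota\fG_\bw$ over all readings of all diagrams with outcome in $\Omega^\circ$, where $\iota=|\bw|-\codim\Omega$ is the total number of idle crossings. By Lemma \ref{lem:unique}, each diagram contributes at most once. Taking lowest degree terms gives the multidegree.
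\end{proof}

In Example \ref{ex:run}, write the alphabets as $a$, $b$, $(x_1,x_2)$ and $c$. The three changes contribute the factors $1-b/a$, $1-a/x_1$ and $1-c/x_2$. The alternating sum over the seven diagrams is $1-bc/(x_1x_2)$, which is the $K$-polynomial of the hypersurface $\det(v_-,v_2)=0$.

\begin{remark}
If $d_-=0$, then $w_0$ is empty and the $\fG_\bw$ are the products used in \cite{KKR} for the type $A$ quiver on $+,1,\dots,m$. By Lemma \ref{lem:indep}, Theorem \ref{thm:main} then agrees term by term with their component formula.
\end{remark}

\section{Degeneration}\label{sec:degen}

\subsection{The flat family}
Let $GL_{d_0}$ act on $\rep$ by base change at vertex $0$. With $n_\phi$ as in \eqref{eq:nphi}, put
\[
\Omega^+=\{(\phi,V)\in\rep^+\mid V\cdot n_\phi^{-1}\in\Omega\}.
\]
This is the image of $\Mat(d_-,d_+)\times\Omega$ under an automorphism of $\rep^+$ which commutes with the diagonal torus $T\subseteq GL(\bd)$. Hence $\cK(\Omega^+)=K\cQ_\Omega$.

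For $t\in K^\times$, let $\mu(t)$ act on each $V_{k+1}$ by the base change $\rho(t)=\operatorname{diag}(t,t^2,\dots,t^{d_k})$ at its left endpoint $k$, and trivially on $\phi$. Let $\Omega^+(0)$ be the flat limit of $\Omega^+\cdot\mu(t)$ as $t\to0$. It is defined by an initial ideal of the ideal of $\Omega^+$. The $T$-grading of $K[\rep^+]$ is positive and $\mu$ commutes with $T$, so $\Omega^+(0)$ has the same Hilbert series and $K$-polynomial as $\Omega^+$ \cite[Ch.~8]{MS}.

\begin{lemma}\label{lem:borel}
Every irreducible component of $\Omega^+(0)$ is, as a set, some $\cO_\bw$.
\end{lemma}
\begin{proof}
Let $H_0\subseteq GL_{d_0}$ be the block lower triangular group with Levi factor $L=GL_{d_+}\times GL_{d_-}$. It acts on $\Mat(d_-,d_+)$, which we identify with $L\backslash H_0$ by $\phi\mapsto Ln_\phi$. For $k\ge1$ put $H_k=GL_{d_k}$. Then $H_k\times H_k$ acts on factors $k$ and $k+1$ of $\rep^+$, the second copy acting trivially when $k=m$. The diagonal subgroup preserves $\Omega^+$, so $(h,\rho(t)^{-1}h\rho(t))$ preserves $\Omega^+\cdot\mu(t)$. Taking $h$ in a root subgroup of $H_k$ gives the elements
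\[
(1+sE_{ij},\ 1+st^{j-i}E_{ij})\quad(i<j),\qquad
(1+st^{i-j}E_{ij},\ 1+sE_{ij})\quad(i>j).
\]
These are regular at $t=0$, and their values there preserve $\Omega^+(0)$.

Let $\mathcal B$ be the product of the Borel subgroups in the table of \S\ref{sec:laces}. Its orbits on $\rep^+$ are the finitely many sets $\bw\cdot\mathcal B$. The limits above generate its unipotent radical $U$, so $\Omega^+(0)$ is stable under $U$ and $T$. A lacing diagram has no cycle, since each dot has at most one edge or arc on its left. So $T$ rescales the nonzero entries of $\bw$ independently, and $\bw\cdot TU=\bw\cdot\mathcal B$. Thus $\Omega^+(0)$ is a union of $\mathcal B$-orbits.
\end{proof}

\subsection{The special fiber}
Write $\bv\le\bw$ if $\cO_\bv\supseteq\cO_\bw$, and let $c_\bv$ be the coefficient of $\fG_\bv$ in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:mobius}
The sum $\chi(\bw)=\sum_{\bv\le\bw}c_\bv$ is $1$ if $\bw\ge\bv$ for some $\bv\in W(\Omega)$, and is $0$ otherwise.
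\end{lemma}
\begin{proof}
We use the notation from the proof of Proposition \ref{prop:step}, dualized at arrows pointing left. Put $Z_m=\Omega$. Given $Z_k\subseteq R_k$, put $\hat Z_k=Z_k\times\Mat(e,N-f)$ and
\[
Z_{k-1}=\sigma^{-1}\bigl(\hat Z_k\cdot P_{i_l}\cdots P_{i_1}\bigr),
\]
where $(i_1,\dots,i_l)$ is a reduced word for the completion of $w_k$. Each $Z_k$ is empty or is some $Y_\gamma$. By Lemmas \ref{lem:interp} and \ref{lem:weak} and by \eqref{eq:restrict}, $\cK(Z_{k-1})$ is the sum of the coefficients of the $\fG^k_v$ with $v\le w_k$ in $\cK(Z_k)$. Hence $\chi(\bw)=1$ if $Z_0\supseteq X^0_{w_0}$, and $\chi(\bw)=0$ otherwise.

The set $P_{i_l}\cdots P_{i_1}$ is the closure of a Bruhat cell. It does not depend on the reduced word, and it grows with $w_k$. So $\chi$ is weakly increasing. It equals $1$ on $W(\Omega)$, because $KW(\Omega)$ contains no shorter diagram. This proves the first assertion.

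Conversely, suppose $\chi(\bw)=1$. For each $k\ge1$, keep only those letters $i_j$ for which applying $P_{i_j}$ raises the dimension. The resulting word sweeps out the same locus, and it is reduced by a dimension count. Let $v_k\le w_k$ be its permutation. In any reduced word for $v_k$, every letter must raise the dimension. So no such word ends with a letter $i>f$, since $\hat Z_k$ is $P_i$-stable. Nor does one begin with a letter $i>e$: the state of the swept locus would have a descent at $i$, whereas it arises from (R1) and has a tie there. Thus $v_k$ is a completion.

Define $v_0\le w_0$ by $Z_0=X^0_{v_0}$. Reversing the construction gives a reading of $\bv=(v_0,\dots,v_m)$ with no idle crossing and outcome in $\Omega^\circ$. So $\bv\in W(\Omega)$ and $\bv\le\bw$.
\end{proof}

\begin{theorem}[Degeneration]\label{thm:degen}
For every quiver locus $\Omega$ of an aligned type $D$ quiver, the scheme $\Omega^+(0)$ is reduced, and
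\[
\Omega^+(0)=\bigcup_{\bw\in W(\Omega)}\cO_\bw .
\]
\end{theorem}
\begin{proof}
Let $Z$ be the reduced union on the right. The multidegree of $\Omega^+(0)$ is $\sum_{\bw\in W(\Omega)}\fS_\bw$. It is also the sum of the multidegrees of the top-dimensional components, with multiplicities. By Lemmas \ref{lem:borel} and \ref{lem:indep}, we get $Z\subseteq\Omega^+(0)$.

We use a theorem of Knutson, in the same way as \cite{KKR}: if the indicator function of a reduced union of varieties $\cO_\bw$ is $\sum_\bv c_\bv1_{\cO_\bv}$, then its $K$-polynomial is $\sum_\bv c_\bv\fG_\bv$. This is \cite[Thm.~1]{Knu1}, which applies because matrix Schubert varieties are compatibly Frobenius split \cite[\S7.2]{Knu2}. Lemma \ref{lem:mobius} then gives $\cK(Z)=K\cQ_\Omega$. So $Z$ and $\Omega^+(0)$ have the same Hilbert series, and the inclusion is an equality of schemes.
\end{proof}

In Example \ref{ex:run}, the equation $\det(v_-+\phi v_+,v_2)=0$ of $\Omega^+$ degenerates to $\phi\,(v_+)_1(v_2)_2=0$. The three components correspond to the three diagrams in $W(\Omega)$.

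\section{Generalizing the formula to arbitrary orientation}\label{sec:mixed}

\subsection{Reduction to the aligned setting}
Suppose $Q$ is not aligned. After renaming, its short arms are $+\to1\to-$, with matrices $V_+$ and $V_-$. Form an aligned quiver $\hat Q$ of type $D_{m+3}$ by replacing these two arrows with arrows from $+$, $-$ and $1$ to a new branch vertex $*$. Give $\hat Q$ the dimensions and alphabets
\begin{equation}\label{eq:sub}
\begin{array}{c|ccc}
\text{vertex}&+&-&*\\ \hline
\text{dimension}&d_-+d_+&d_1&d_-+d_1\\
\text{alphabet}&(\bb,\ba)&\bx^1&(\bb,\bx^1)
\end{array}
\end{equation}
and leave the other vertices unchanged. Let $\sigma(V)$ be the representation of $\hat Q$ with matrices
\[
\begin{bmatrix}\one_{d_-}&0\\0&V_+\end{bmatrix},\qquad
\begin{bmatrix}V_-&\one_{d_1}\end{bmatrix},\qquad
\begin{bmatrix}0&\one_{d_1}\end{bmatrix}
\]
on the arrows from $+$, $-$ and $1$ to $*$, and with $V_2,\dots,V_m$ as before. For a quiver locus $\Omega$ of $Q$, let $\hat\Omega$ be the closure of the orbit containing $\sigma(\Omega^\circ)$.

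\begin{proposition}\label{prop:sub}
We have $\codim\hat\Omega=\codim\Omega$, and $K\cQ_\Omega$ is $K\cQ_{\hat\Omega}$ evaluated at the alphabets \eqref{eq:sub}.
\end{proposition}
\begin{proof}
The map $\sigma$ is equivariant for the map of tori given by \eqref{eq:sub}. It is also transverse. Base change at $*$ varies the top block row of the first matrix and the whole third matrix freely. Base changes at $+$ and $-$ then vary the two remaining constant blocks.

We can recover $V$ up to isomorphism from the isomorphism class of $\sigma(V)$. Its space at $+$ is the preimage, under the first map, of the image of the third. Its space at $-$ is the cokernel of the second map. So $\sigma^{-1}(\hat\Omega^\circ)=\Omega^\circ$, and Lemma \ref{lem:slice} applies.
\end{proof}

\subsection{The formula in arbitrary orientation}
Write a lacing diagram for $\hat Q$ as $\bw=(w_0,w_*,w_1,\dots,w_m)$. Let $KW(\Omega)$ consist of those $\bw\in KW(\hat\Omega)$ for which $w_1=[0\ \one_{d_1}]$ and $w_*$ is block diagonal of the form $\one_{d_-}\oplus u$. Put $W(\Omega)=KW(\Omega)\cap W(\hat\Omega)$ and
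\[
\fG_\bw=\fG_{\bar w_0}(\tilde\bx^1;\bb,\ba)\ \fG_u(\ba,\bx^1;\bx^1)\ \prod_{k=2}^m\fG^k_{w_k}.
\]
Define $\fS_\bw$ in the same way.

\begin{theorem}[Component formula]\label{thm:mixed}
The two formulas of Theorem \ref{thm:main} hold for every type $D$ quiver locus, in every orientation.
\end{theorem}
\begin{proof}
Only the non-aligned case remains. Apply Theorem \ref{thm:main} to $\hat\Omega$, and then Proposition \ref{prop:sub}. The factors for $w_*$ and $w_1$ become
\[
\fG_{w_*}(\bb,\ba,\bx^1;\bb,\bx^1)\qquad\text{and}\qquad\fG_{\bar w_1}(\tilde\bx^1;\tilde\bx^1,\tilde\bb).
\]
For an alphabet $\mathbf z$ of size $r$, the polynomial $\fG_w(\mathbf z,\by;\mathbf z,\bx)$ equals $\fG_u(\by;\bx)$ if $w=\one_r\oplus u$, and vanishes if $w$ is not of this form. This is Lemma \ref{lem:slice} for the map $M\mapsto\one_r\oplus M$ and the group $B_-\times B_+$. So only the diagrams in $KW(\Omega)$ contribute, and their terms are as stated.
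\end{proof}

\begin{remark}\label{rem:cancel}
Expanding each Schubert polynomial by pipe dreams \cite{KM} writes $\cQ_\Omega$ as a sum of products of linear forms. In the aligned case these forms are degrees of coordinates in a positive grading, so no sum of terms can vanish. In the non-aligned case both $a_i-x^1_j$ and its negative can be degrees, and we do not claim that the expansion is free of cancellation. Every orientation of $D_4$ is aligned for a suitable choice of short arms.
\end{remark}

\section{Obstructions in type $E$}

We now make precise what a formula of the same shape would be. It suffices to consider multidegrees. Write $\bx^z$ for the alphabet of a vertex $z$.

\begin{definition}
A \emph{frame} for a quiver $Q$ is a finite list of pairs $(I_j,J_j)$ of multisets of vertices. Given $\bd$, form words $\mathbf r_j$ and $\mathbf c_j$ by listing the variables of the vertices in $I_j$ and $J_j$ in any order, which may depend on $\bd$. A \emph{component formula} on this frame expresses every $\cQ_\Omega$, for every $\bd$, as an integer combination of the products $\prod_j\fS_{w_j}(\mathbf r_j;\mathbf c_j)$. Here $w_j$ ranges over the partial permutations of size $|\mathbf r_j|\times|\mathbf c_j|$. We consider two properties of such a formula.
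\begin{enumerate}[(P1)]
\item Some $I_j$ or $J_j$ consists of one vertex which occurs nowhere else in the frame, and the coefficients are bounded independently of $\bd$ and $\Omega$.
\item No vertex occurs more than twice in the frame, and for each $\bd$ the products are linearly independent.
\end{enumerate}
\end{definition}

The formulas of \cite{KKR} and Theorem \ref{thm:main} have both properties. For $m\ge2$, Theorem \ref{thm:mixed} has (P1) at the vertex $m$. Note that (P1) does not restrict the number of the other factors, and (P2) does not restrict the coefficients.

\begin{theorem}[Obstruction]\label{thm:E}
A connected Dynkin quiver has a component formula satisfying \textup{(P1)} if and only if it has type $A$ or $D$. A quiver of type $E_6$, $E_7$ or $E_8$ also has no component formula satisfying \textup{(P2)}.
\end{theorem}
\begin{proof}
Existence in types $A$ and $D$ has been shown. Let $Q$ have type $E$.

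\emph{Property \textup{(P1)}.} Suppose it holds at the vertex $z$, and set all variables outside $\bx^z$ to zero. A product survives only if every factor not involving $z$ has length zero. The surviving products are, up to sign, distinct single Schubert polynomials in $\bx^z$. Schur polynomials are Schubert polynomials, so the Schur coefficients of the specialized $\cQ_\Omega$ are bounded. For each $n\ge1$ we construct a locus with a coefficient $\pm(n+1)$.

Put $d_z=6$. We choose the other dimensions so that a general representation $V'$ of $Q\setminus\{z\}$ determines spaces $W_1$ and $W_2\supset W_3$, of dimensions $3n+3$, $4n+4$ and $2n+2$. Extending $V'$ to $Q$ will amount to choosing a map between $K^6$ and $W_1$ and a map between $K^6$ and $W_2$. Dimensions not mentioned are zero.
\begin{itemize}
\item If $z$ is not a leaf, choose a path $p,z,q,q'$ in the underlying graph. Give $p,q,q'$ the dimensions $3n+3$, $4n+4$, $2n+2$. Let $W_1,W_2$ be the spaces at $p,q$, and let $W_3$ be the image or kernel of the map between $q$ and $q'$.
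\item If $z$ is a leaf, give dimension $7n+7$ to the branch vertex and to all vertices between it and $z$. Then $V'$ identifies their spaces with one space $W$. One of the two other arms has length at least two. In any orientation, its first two dimensions can be chosen so that images and kernels determine the flag $W_3\subset W_2$ in $W$. The remaining arm likewise determines $W_1$, and $W=W_1\oplus W_2$ by generality.
\end{itemize}

Let $Z$ be the set of extensions in which the first map has rank at most $3$, the second has rank at most $4$, and the induced map $K^6\to W_2/W_3$ or $W_3\to K^6$ has rank at most $2$. This is a product of two matrix Schubert varieties, and it is stable under $\Aut(V')$. The closure $\Omega$ of its $GL(\bd)$-translates is irreducible, so it is a quiver locus, and its fiber over $V'$ is $Z$. The orbit of $V'$ is open and its stabilizer is smooth, so the inclusion of the space of extensions is transverse. By Lemma \ref{lem:slice}, the specialized $\cQ_\Omega$ is the multidegree of $Z$ for the torus at $z$. Both matrix Schubert varieties have Grassmannian permutations, up to transposition, so this multidegree is
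\[
\pm\, s_{(3n,3n,3n)}(\bx^z)\ s_{(4n,4n,2n,2n)}(\bx^z).
\]
This choice of shapes is suggested by Stembridge's classification of multiplicity-free products \cite{Ste}.

The skew shape $(6n,5n,4n,3n,2n,n)/(4n,4n,2n,2n)$ consists of three separate copies of $(2n,n)$. So the coefficient of $s_{(6n,5n,\dots,n)}$ in the product equals that of $s_{(3n,3n,3n)}$ in $s_{(2n,n)}^3$. Taking a complement in the rectangle, this is the coefficient of $s_{(3n,2n,n)}$ in $s_{(2n,n)}^2$. The shape $(3n,2n,n)/(2n,n)$ consists of three separate rows of length $n$. So the coefficient counts semistandard tableaux of shape $(2n,n)$ and content $(n,n,n)$, and there are $n+1$ of these. Thus (P1) fails.

\emph{Property \textup{(P2)}.} By setting dimensions to zero we may assume $Q$ has type $E_6$. Add pairs $(\{z\},\varnothing)$ to the frame until every vertex occurs exactly twice. This does not change the products. Put $\lambda_j(\bd)=|\mathbf r_j|-|\mathbf c_j|$, an integral linear function of $\bd$.

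Let $\bd$ be a positive root, and $d=\sum_zd_z$. Form a graph on the $d$ variables by joining the $i$th letters of $\mathbf r_j$ and $\mathbf c_j$, for all $j$ and all $i\le\min(|\mathbf r_j|,|\mathbf c_j|)$. The products of degree one are the partial sums, for each $j$, of the differences along these edges. They are linearly independent, so the graph is a forest.

The open orbit in $\rep$ is that of an indecomposable, and its stabilizer is the group of scalars. So for integers $\theta_z$ with $\sum\theta_zd_z=0$, the character $\prod_z\det(g_z)^{\theta_z}$ descends to an invertible function on this orbit. That function is a product of integer powers of the equations of the quiver loci of codimension one. Hence $\sum_z\theta_z\sum_ix^z_i$ is a combination of products of degree one, and its coefficients sum to zero on each tree of the forest. It follows that the dimension vector of each tree is proportional to $\bd$. Roots are primitive, so there is only one tree, and it has $d-1$ edges. Since $\sum_j(|\mathbf r_j|+|\mathbf c_j|)=2d$, we obtain
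\[
\sum_j|\lambda_j(\bd)|=2d-2(d-1)=2 .
\]

Let $\|\lambda\|$ be the sum of $|\lambda(\bd)|$ over the $36$ positive roots. Then $\sum_j\|\lambda_j\|=72$. This norm is invariant under the Weyl group, and each $\lambda_j$ is conjugate to a dominant coweight with value at most $2$ on the highest root. Listing the short arm last, the highest root is $(1,2,3,2,1;2)$ and the sum of the positive roots is $(16,30,42,30,16;22)$. Therefore
\[
\|\lambda_j\|\in\{0,16,22,30,32\}.
\]
Reducing modulo $8$ shows that the number of terms equal to $22$ or $30$ is a multiple of four. It is zero, since $4\cdot22>72$. Then $16$ divides $72$, a contradiction.
\end{proof}

\end{document}
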